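\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Sp{\operatorname{Sp}}
\def\sn{\operatorname{sn}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}_2}
\def\C{{\mathbb C}}
\def\de{\delta}
\def\p{\partial}
\def\t{\theta}
\def\e{\varepsilon}
\def\H{{\mathcal H}}
\def\T{{\mathcal T}}
\def\Cyc{{\mathcal Z}}
\def\hyp{{\rm hyp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[$N$-point functions of the superstring ansatz]{The $N$-point functions of the superstring measure ansatz in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we evaluate the $N$-point functions of the chiral superstring measure ansatz on the hyperelliptic locus, for every $N$ and every genus $g$. The sum over spin structures is expressed by logarithmic derivatives of order $2g+2$ of theta functions of auxiliary curves branched over the insertion points. In particular, the 4- and 5-point functions in all genera are given by the Taylor coefficients of the elliptic function $\sn^2$.

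On the full moduli space, the 2-point function vanishes in genus 3 by a theorem of Grushevsky and Salvati Manni, and is non-zero in genus 4 by a theorem of Matone and Volpato. We settle the remaining cases: for $g\ge 5$ the 2-point function of any holomorphic ansatz has a pole along the theta-null divisor. This determines all pairs $(g,N)$ for which the $N$-point function vanishes identically.
\end{abstract}
\maketitle

\section{Introduction}
D'Hoker and Phong derived the chiral superstring measure in genus 2 \cite{DHP4}, and used it to compute the amplitudes with at most four insertions \cite{DHP6}. They suggested that in higher genus the measure should be the bosonic measure times a modular form $\Xi_m$ of weight 8, which depends on an even spin structure $m$ and factorizes on reducible curves. Such forms were found in genus 3 in \cite{CDPvG}, in genus 4 in \cite{G,CDPvG2}, and in genus 5 in \cite{G,SM,GSM2,OPSMY,DBSS}. On the hyperelliptic locus Poor and Yuen \cite{PY} solved the factorization constraints in every genus.

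The $N$-point function of the ansatz is the sum of cyclic products of Szeg\H{o} kernels
$$
 X_N=\sum_m\Xi_m\,S_m(a_1,a_2)S_m(a_2,a_3)\cdots S_m(a_N,a_1).
$$
Grushevsky and Salvati Manni \cite{GSM} proved that $X_2=0$ in genus 3. They asked whether this persists in higher genus, in particular for $g=4,5$, and whether $X_3$ vanishes. Matone and Volpato showed that $X_3\ne0$ in genus 3 \cite{MV1} and $X_2\neq0$ in genus 4 \cite{MV2}. On the hyperelliptic locus $X_2=X_3=0$ in every genus: Morozov \cite{Mo} deduced this from a divisibility assumption, which was verified in \cite{PY}. Morozov also raised the problem of evaluating the hyperelliptic 4- and higher-point functions. To our knowledge this has been done only for $g\le2$. In genus 2 the case $N=4$ is in \cite{DHP6} and the case $N=5$ in \cite{DS}, while D'Hoker, Hidding, and Schlotterer \cite{DHS} give an algorithm for any $N$, with explicit results for $N\le8$. We refer to \cite{Ts} for genus 1 and for a related approach in genus 2.

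\smallskip
In this paper we compute the hyperelliptic $N$-point functions for all $g$ and $N$ (theorem \ref{Npoint}). The method is to exchange the roles of the branch points and the insertion points. A spin sum on a curve of genus $g$ with $2n$ insertions becomes a single logarithmic derivative, of order $2g+2$, of a theta function of genus $n-1$ (theorem \ref{dual}). The known vanishing for $N\le3$ is the case in which the auxiliary curve is rational. For $N=4,5$ it is elliptic, and we get explicit polynomials in every genus (theorem \ref{four}).

We then answer the question of \cite{GSM} in the cases left open by \cite{MV2}. For $g\ge5$ the 2-point function is non-zero for every holomorphic ansatz, and not only for those proposed so far (theorem \ref{five}). It follows that $X_N$ vanishes identically only if $g\le2$ and $N\le3$, or $g=3$ and $N=2$.

\section{Notations and definitions}
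Let $\H_g$ be the Siegel upper half-space. For a characteristic $m=[\e;\de]\in\F^{2g}$, with entries represented by $0$ and $1$, we set
$$
 \t_m(\tau,z):=\sum_{n\in\Z^g}\exp\Big(\pi i(n+\tfrac\e2)^t\tau(n+\tfrac\e2)+2\pi i(n+\tfrac\e2)^t(z+\tfrac\de2)\Big).
$$
We often suppress $\tau$, and write $\t_m$ for the theta constant $\t_m(\tau,0)$. For $v\in\C^g$ we write $\p_v:=\sum v_i\,\p/\p z_i$. The stabilizer of the characteristic $0$ in $\Sp(2g,\Z)$ is denoted $\Gamma(1,2)$.

The Torelli space $\T_g$ parametrizes curves of genus $g$ with a symplectic homology basis. On such a curve we denote by $\omega$ the vector of normalized differentials, and abbreviate $\int_b^a\omega$ to $a-b$. A characteristic $m$ corresponds to a spin structure $\eta_m$, and $\t_m(z)$ has multiplicity $h^0(\eta_m)$ at the origin. We call $m$ non-singular if $\t_m\neq0$. Its Szeg\H{o} kernel is then
$$
 S_m(a,b):=\frac{\t_m(a-b)}{\t_m(0)E(a,b)},
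$$
where the prime form $E$ is normalized so that $S_m$ has residue 1 at $a=b$ as a function of $a$. By \cite[Chapter II]{Fay},
\begin{equation}\label{square}
 S_m(a,b)^2=B(a,b)+\frac{\p_{\omega(a)}\p_{\omega(b)}\t_m(0)}{\t_m(0)},
\end{equation}
where $B$ is the normalized bidifferential of the second kind.

\smallskip
Now let $C$ be the hyperelliptic curve
$$
 y^2=f(x):=\prod_{i=1}^{2g+2}(x-e_i),\qquad g\ge1.
$$
The letter $T$ always denotes a subset of $\{1,\ldots,2g+2\}$ with $g+1$ elements, $T^c$ its complement, and $f_T(x):=\prod_{i\in T}(x-e_i)$. The non-singular even spin structures of $C$ correspond to the partitions $\{T,T^c\}$. Their Szeg\H{o} kernels are (see \cite{Fay,Mo})
\begin{equation}\label{szego}
 S_T(a,b)=\frac12\left(\frac{u_T(a)}{u_T(b)}+\frac{u_T(b)}{u_T(a)}\right)
 \frac{\sqrt{dx(a)}\sqrt{dx(b)}}{x(a)-x(b)},\qquad u_T^2=\frac{f_T}{y}=\frac{y}{f_{T^c}}.
\end{equation}
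In the products below each point occurs in exactly two kernels, so the signs of the square roots do not matter.

\section{Cyclic sums}
In this section we prove the two identities on which the hyperelliptic computation rests. We denote by $\Cyc_k$ the set of permutations of $\{1,\ldots,k\}$ consisting of a single cycle of length $k$.

The first identity is a known consequence of Fay's determinant formula; Dubrovin \cite{Du1,Du2} gives it in terms of Lax matrices. We include the proof to fix the sign.

\begin{prop}\label{fay}
Let $m$ be a non-singular even characteristic on a curve of positive genus, and let $p_1,\ldots,p_k$ be distinct points, with $k\ge3$. Then
$$
 \sum_{\gamma\in\Cyc_k}\prod_{i=1}^kS_m(p_i,p_{\gamma(i)})=(-1)^{k-1}\,\p_{\omega(p_1)}\cdots\p_{\omega(p_k)}\log\t_m(0).
$$
\end{prop}
\begin{proof}
By \cite[Corollary 2.19]{Fay},
$$
 \det\big(E(q_i,p_i)S_m(q_i,p_j)\big)=\frac{\t_m\big(\sum(q_i-p_i)\big)}{\t_m(0)}\prod_{i<j}\frac{E(q_i,q_j)E(p_j,p_i)}{E(q_i,p_j)E(q_j,p_i)}.
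$$
Put $q_i=p_i+t_i$ in local coordinates, and compute modulo $t_1^2,\ldots,t_k^2$. Since $\t_m(z)$ is even, the matrix on the left is $1+M$, where $M_{ii}=0$ and $M_{ij}=t_iS_m(p_i,p_j)$ for $i\neq j$.

We compare the coefficients of $t_1\cdots t_k$ in the logarithms of the two sides. On the left only $(-1)^{k-1}\operatorname{tr}(M^k)/k$ contributes, and it gives $(-1)^{k-1}$ times the cyclic sum. On the right each factor of the product depends on two of the variables only, so just $\log\t_m(\sum t_i\omega(p_i))$ contributes.
\end{proof}

The second identity is elementary. For distinct numbers $e_1,\ldots,e_k$ and $\gamma\in\Cyc_k$ we set
$$
 P(\gamma):=\prod_{i=1}^k\frac1{e_i-e_{\gamma(i)}}.
$$
For $k=2g+2$ we further define
\begin{equation}\label{mu}
 \mu_T:=\sum_{\gamma\in\Cyc_k;\ \gamma(T)=T^c}P(\gamma),
\end{equation}
the sum over the cycles that alternate between $T$ and $T^c$. Notice that $\mu_T=\mu_{T^c}$. The cancellation used in the next proof is the decoupling identity for Parke--Taylor factors, familiar in gauge theory \cite{MP}.

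\begin{prop}\label{decouple}
Let $k=2g+2\ge4$. Then $\sum_{\gamma\in\Cyc_k}P(\gamma)=0$, and for any $u_1,\ldots,u_k\in\C^*$ we have
$$
 \sum_{\gamma\in\Cyc_k}P(\gamma)\prod_{i=1}^k\left(\frac{u_i}{u_{\gamma(i)}}+\frac{u_{\gamma(i)}}{u_i}\right)
 =\sum_T\mu_T\prod_{i\in T}u_i^2\prod_{i\in T^c}u_i^{-2}.
$$
\end{prop}
\begin{proof}
Fix an index $l$. A cycle $\gamma\in\Cyc_k$ is obtained in a unique way from a cycle $\gamma'$ on the other indices by inserting $l$ after some $i$, and then
$$
 P(\gamma)=P(\gamma')\left(\frac1{e_i-e_l}-\frac1{e_{\gamma'(i)}-e_l}\right).
$$
For fixed $\gamma'$ the sum over $i$ is zero. This gives the first claim.

For the second claim, we expand the left side as
$$
 \sum_\gamma\ \sum_{s\in\{\pm1\}^k}P(\gamma)\prod_iu_i^{\,s_i-s_{\gamma^{-1}(i)}}.
$$
Consider a monomial in which $u_l$ does not occur. A pair $(\gamma,s)$ producing it has $s_l=s_i$, where $i=\gamma^{-1}(l)$. Deleting $l$ and $s_l$ thus gives a pair $(\gamma',s')$ producing the same monomial. Conversely, $(\gamma,s)$ is recovered from $(\gamma',s')$ and $i$, and $i$ is arbitrary. By the cancellation above, the coefficient of this monomial is zero.

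In the remaining monomials all exponents are $\pm2$, so that $s$ alternates along $\gamma$. Collecting these terms according to $T=\{i:s_i=1\}$ gives the right side.
\end{proof}

\section{The ansatz for the superstring measure}
For $g\le4$ the ansatz, in the form given in \cite{G}, is
\begin{equation}\label{Xi}
 \Xi_0^{(g)}:=\sum_{i=0}^g(-1)^i2^{\frac{i(i-1)}2}\sum_{\substack{V\subset\F^{2g}\\ \dim V=i}}\ \prod_{n\in V}\t_n^{2^{4-i}},
\end{equation}
where $V$ runs over linear subspaces. This is a modular form of weight 8 for $\Gamma(1,2)$, and the forms $\Xi_m^{(g)}$ are its images under $\Sp(2g,\Z)$. Among Siegel modular forms it is the only solution of the factorization constraints, up to forms vanishing on Jacobians \cite{DPvG,OPSMY}. In genus 1 we have
\begin{equation}\label{genus1}
 \Xi_0^{(1)}=2\,\t_{[0;0]}^8\t_{[0;1]}^4\t_{[1;0]}^4=32\,r+O(r^2),\qquad r=e^{\pi i\tau}.
\end{equation}

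By a {\it holomorphic ansatz} in genus $g$ we mean a sequence $\Xi_0^{(1)},\ldots,\Xi_0^{(g)}$ with the following properties.
\begin{enumerate}
\item Each $\Xi_0^{(h)}$ is a holomorphic function on $\T_h$, transforms with weight 8 under $\Gamma(1,2)$, and is holomorphic at the Deligne--Mumford boundary.
\item For $h\le4$ it is given by (\ref{Xi}).
\item On curves with an elliptic tail, $\Xi_0^{(h)}$ restricts to $\Xi_0^{(h-1)}\Xi_0^{(1)}$.
\end{enumerate}
We do not assume that the forms extend to $\H_h$, nor that $\sum_m\Xi_m=0$. Up to normalization, the genus 5 forms of \cite{G,SM,GSM2,OPSMY,DBSS} all satisfy these conditions.

\smallskip
On the hyperelliptic locus, Poor and Yuen \cite{PY} proved that the factorization constraints have a unique solution in binary invariants, for every $g$. In the notation (\ref{mu}) their solution is
$$
 H_T=-2^{-g}\prod_{i<j}(e_i-e_j)^2\cdot\mu_T.
$$
Under Thomae's formula, and up to a non-zero factor independent of $T$, this is the restriction of (\ref{Xi}) for $g\le4$. In every genus it is a branch of the multivalued expression (\ref{Xi}).

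We drop the factors independent of $T$. For a permutation $\pi$ of $\{1,\ldots,N\}$ without fixed points, and points $a_j=(x_j,y_j)$ of $C$, we define
$$
 X_\pi^\hyp:=\sum_{\{T,T^c\}}\mu_T\prod_{j=1}^NS_T(a_j,a_{\pi(j)}).
$$
We write $X_N^\hyp$ when $\pi$ is the cycle $(1\,2\ldots N)$; other permutations give products of several closed chains of kernels. As in \cite{Mo,PY}, only non-singular spin structures are included. For $g\le2$ these are all the even spin structures, and $X^\hyp_N$ is a non-zero multiple of $X_N$. For $g\ge3$ we do not claim that $X^\hyp_N$ is the limit of $X_N$ from non-hyperelliptic curves.

\section{The $N$-point functions of hyperelliptic curves}
Let $J$ and $J'$ be disjoint sets of indices, each with $n$ elements, and let the $x_j$ be distinct. The basic spin sum is
$$
 K(J|J'):=\sum_T\mu_T\prod_{j\in J}f_T(x_j)\prod_{j\in J'}f_{T^c}(x_j),
$$
where $T$ and $T^c$ now give separate terms. To evaluate it we introduce the auxiliary curve
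$$
 D:\ w^2=A(x)A'(x),\qquad A:=\prod_{j\in J}(x-x_j),\quad A':=\prod_{j\in J'}(x-x_j).
$$
For $n\ge2$ it has genus $n-1$, and the partition $\{J,J'\}$ of its branch points is a non-singular even spin structure. We denote by $\t_J^D(z)$ and $S_J^D$ the corresponding theta function and Szeg\H{o} kernel. The normalized differentials of $D$ are $v(x)\,dx/w$, where $v$ is a vector of polynomials of degree at most $n-2$.

\begin{thm}\label{dual}
For any $g\ge1$ we have $K(J|J')=0$ if $n\le1$, while for $n\ge2$
$$
 K(J|J')=-2^{2g+2}\,\p_{v(e_1)}\cdots\p_{v(e_{2g+2})}\log\t_J^D(0).
$$
In particular $K(J|J')$ is a polynomial of degree at most $n-2$ in the coefficients of $f$.
\end{thm}
\begin{proof}
By continuity we may assume that no $e_i$ equals any $x_j$. Put $k=2g+2$, choose points $p_i=(e_i,w_i)$ on $D$, and choose $u_i$ with $u_i^2=A(e_i)/w_i=w_i/A'(e_i)$. Then
$$
 \prod_{i\in T}u_i^2\prod_{i\in T^c}u_i^{-2}
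 =\frac{\prod_{i\in T}A(e_i)\prod_{i\in T^c}A'(e_i)}{w_1\cdots w_k}
 =\frac{\prod_{j\in J}f_T(x_j)\prod_{j\in J'}f_{T^c}(x_j)}{w_1\cdots w_k},
$$
since the second equality changes the signs of $2n(g+1)$ linear factors. Proposition \ref{decouple} thus gives
\begin{equation}\label{swap}
 \frac{K(J|J')}{w_1\cdots w_k}=\sum_{\gamma\in\Cyc_k}\prod_{i=1}^k\frac{u_i/u_{\gamma(i)}+u_{\gamma(i)}/u_i}{e_i-e_{\gamma(i)}}.
\end{equation}

Suppose $n\ge2$. By formula (\ref{szego}) applied to $D$, the right side of (\ref{swap}), multiplied by $2^{-k}\prod dx(p_i)$, is $\sum_\gamma\prod_iS_J^D(p_i,p_{\gamma(i)})$. Since $k$ is even and at least 4, proposition \ref{fay} shows that this sum equals
$$
 -\p_{v(e_1)}\cdots\p_{v(e_k)}\log\t_J^D(0)\ \prod_{i=1}^k\frac{dx(p_i)}{w_i}.
$$
This proves the formula. Its right side is a symmetric polynomial in the $e_i$, of degree at most $n-2$ in each, which gives the last claim.

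The cases $n\le1$ are the identities of \cite{Mo,PY}, and they also follow from (\ref{swap}). For $n=0$ we take all $u_i=w_i=1$, and the right side is $2^k\sum P(\gamma)=0$. For $n=1$, say with $J=\{1\}$ and $J'=\{2\}$, put $t_i=u_i^2$. Then $t_i^2=(e_i-x_1)/(e_i-x_2)$, and
$$
 \frac{u_i/u_l+u_l/u_i}{e_i-e_l}=\frac{x_1-x_2}{u_iu_l(e_i-x_2)(e_l-x_2)}\cdot\frac1{t_i-t_l}.
$$
The right side of (\ref{swap}) is therefore a multiple of $\sum_\gamma\prod_i(t_i-t_{\gamma(i)})^{-1}$, which is zero by proposition \ref{decouple}.
\end{proof}

We can now write down all $N$-point functions. For $s\in\{\pm1\}^N$ let $J_s$ be the set of $j$ with $s_j-s_{\pi^{-1}(j)}=2$, and $J_s'$ the set of $j$ with $s_j-s_{\pi^{-1}(j)}=-2$. These sets have the same number of elements.

\begin{thm}\label{Npoint}
For any hyperelliptic curve of genus $g\ge1$ and any $\pi$ we have
\begin{equation}\label{general}
 X_\pi^\hyp=\frac1{2^{N+1}}\prod_{j=1}^N\frac{dx_j}{x_j-x_{\pi(j)}}\ \sum_{s;\ |J_s|\ge2}\frac{K(J_s|J_s')}{\prod_{j\in J_s\cup J_s'}y_j},
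\end{equation}
with $K$ given by theorem \ref{dual}. In particular
$$
 X_N^\hyp=-2^{2g+2-N}\prod_{j=1}^N\frac{dx_j}{x_j-x_{j+1}}\ \sum_I\frac{\p_{v_I(e_1)}\cdots\p_{v_I(e_{2g+2})}\log\t_I(0)}{\prod_{j\in I}y_j}.
$$
Here $x_{N+1}=x_1$, and $I$ runs over the subsets of $\{1,\ldots,N\}$ of even cardinality at least $4$. The functions $v_I$ and $\t_I$ belong to the curve $w^2=\prod_{j\in I}(x-x_j)$, with the spin structure that separates alternate elements of $I$.
\end{thm}
\begin{proof}
We substitute (\ref{szego}) and expand the product, choosing the term $(u_T(a_j)/u_T(a_{\pi(j)}))^{s_j}$ in the $j$-th factor. The product of these terms is
$$
 \prod_{j\in J_s}\frac{f_T(x_j)}{y_j}\prod_{j\in J_s'}\frac{f_{T^c}(x_j)}{y_j}.
$$
The sum over partitions is half the sum over subsets $T$, and the terms with $|J_s|\le1$ sum to zero by theorem \ref{dual}. This gives (\ref{general}). For the cycle $(1\,2\ldots N)$, each $I$ equals $J_s\cup J_s'$ for exactly two choices $\pm s$, and the elements of $J_s$ and $J_s'$ alternate in $I$.
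\end{proof}

For $N=4,5$ all auxiliary curves are elliptic, and the result becomes completely explicit. Define polynomials $p_g(\alpha,\beta)$ by
$$
 \sum_{g\ge1}p_g(\alpha,\beta)\frac{z^{2g}}{(2g)!}=\rho(z)^2,\qquad
 \rho'^2=(1-\alpha\rho^2)(1-\beta\rho^2),\quad \rho=z+O(z^3).
$$
Thus $\rho(z)=\alpha^{-1/2}\sn(\alpha^{1/2}z)$, with modulus $k^2=\beta/\alpha$, and $p_g$ is homogeneous of degree $g-1$. From $(\rho^2)''=2-4(\alpha+\beta)\rho^2+6\alpha\beta\rho^4$ we get
\begin{gather*}
 p_1=2,\qquad p_2=-8(\alpha+\beta),\qquad p_3=32\alpha^2+208\alpha\beta+32\beta^2,\\
 p_4=-128(\alpha+\beta)(\alpha^2+29\alpha\beta+\beta^2).
\end{gather*}
From now on we put
$$
 \alpha:=(x_1-x_2)(x_3-x_4),\qquad\beta:=(x_2-x_3)(x_4-x_1),
$$
so that $\alpha-\beta=(x_1-x_3)(x_2-x_4)$.

\begin{prop}\label{elliptic}
For any $g\ge1$ we have $K(1,3|2,4)=\alpha\beta\,p_g(\alpha,\beta)$.
\end{prop}
\begin{proof}
Let $z$ be the flat coordinate on the elliptic curve $D$ with $dz=dx/w$. Then $\p_{v(e_i)}=d/dz$ for all $i$. Let $\xi$ be the half-period at which $\t_J^D$ vanishes, and put $\psi(z):=\wp(z)-\wp(\xi)$. Comparing poles and zeros gives the classical formulas
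$$
 -(\log\t_J^D)''(z)=\psi(z+\xi)+{\rm const},\qquad S_J^D(p,q)^2=\psi(z_p-z_q)\,dz_p\,dz_q.
$$
By (\ref{szego}) the second one reads
$$
 \psi(z_p-z_q)=\frac{A(x_p)A'(x_q)+A'(x_p)A(x_q)+2w_pw_q}{4(x_p-x_q)^2}.
$$
Taking $x_p=x_1$ and $x_q=x_3,x_2,x_4$, we find that the values of $\psi$ at the three half-periods are $0$, $\beta/4$, and $\alpha/4$. Hence
$$
 \psi'^2=4\psi\Big(\psi-\frac\alpha4\Big)\Big(\psi-\frac\beta4\Big),\qquad\psi(z+\xi)=\frac{\alpha\beta}{16\,\psi(z)}.
$$
The first equation gives $1/\psi(z)=4\rho(z/2)^2$. By theorem \ref{dual},
$$
 K(1,3|2,4)=2^{2g+2}\,\frac{\alpha\beta}{4}\,\frac{d^{2g}}{dz^{2g}}\Big|_{z=0}\rho(z/2)^2=\alpha\beta\,p_g(\alpha,\beta).\qedhere
$$
\end{proof}

\begin{thm}\label{four}
On any hyperelliptic curve of genus $g\ge1$ we have
\begin{align*}
 X_4^\hyp&=\frac{p_g(\alpha,\beta)}{16}\prod_{j=1}^4\frac{dx_j}{y_j},\\
 X_{(12)(34)}^\hyp&=\frac{\beta\,p_g(\alpha,\beta)+(\alpha-\beta)\,p_g(-\alpha,\beta-\alpha)}{16\,\alpha}\prod_{j=1}^4\frac{dx_j}{y_j},\\
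 X_5^\hyp&=\frac1{32}\prod_{j=1}^5\frac{dx_j}{y_j(x_j-x_{j+1})}\sum_{l=1}^5y_l\,K(l+1,l+3\,|\,l+2,l+4),
\end{align*}
where the indices in the last line are taken modulo $5$, and $K$ is given by proposition \ref{elliptic}. Moreover, on each such curve $X_\pi^\hyp$ vanishes identically if and only if $N\le3$.
\end{thm}
\begin{proof}
Exchanging $x_3$ and $x_4$ replaces $(\alpha,\beta)$ by $(-\alpha,\beta-\alpha)$, so that
$$
 K(1,4|2,3)=\alpha(\alpha-\beta)\,p_g(-\alpha,\beta-\alpha).
$$
The three formulas are now special cases of (\ref{general}). For $N\le3$ the sum in (\ref{general}) is empty.

Let $N\ge4$. The products $\prod_{j\in I}y_j^{-1}$ for different $I$ are linearly independent over the rational functions of the $x_j$, so it is enough to find one with a non-zero coefficient. If $\pi$ is a single cycle, let $I$ consist of any four indices. Otherwise let $I$ consist of two indices from each of two cycles. After renumbering, the coefficient is a non-zero multiple of $K(1,3|2,4)$ in the first case, and of $K(1,3|2,4)+K(1,4|2,3)$ in the second.

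The first polynomial equals $\alpha^{g+1}p_g(1,1)$ for $x_2=x_4$, and the second equals $(-\alpha)^{g+1}p_g(1,1)$ for $x_2=x_3$. For $\alpha=\beta=1$ we have $\rho=\tanh z$ and $\rho^2=1-\rho'$. Thus $p_g(1,1)=-\tanh^{(2g+1)}(0)\neq0$.
\end{proof}

\begin{rem}
For $g=1$ both 4-point functions equal $\frac18\prod dx_j/y_j$. For $g=2$, writing $x_{ij}=x_i-x_j$, the coefficients of $\prod dx_j/y_j$ are
$$
 -\tfrac12(x_{12}x_{34}-x_{14}x_{23})\qquad{\rm and}\qquad x_{13}x_{24}+x_{14}x_{23},
$$
which have the shape found in \cite{DHP6}. For larger $N$, theorem \ref{Npoint} expresses the genus 2 spin sums studied in \cite{DHS} by sixth logarithmic derivatives of theta functions.
\end{rem}

Applying theorem \ref{dual} to both curves gives a reciprocity law. By proposition \ref{fay}, it relates the symmetrized $(2h+2)$-point function in genus $g$ to the symmetrized $(2g+2)$-point function in genus $h$.

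\begin{cor}
Let $C$ and $D$ be hyperelliptic curves of genera $g,h\ge1$, with branch points $e_i$ and $x_j$ and normalized differentials $v_C\,dx/y$ and $v_D\,dx/w$. Then
\begin{multline*}
 4^h\sum_{\{T,T^c\}}\mu_T(C)\,\p_{v_C(x_1)}\cdots\p_{v_C(x_{2h+2})}\log\t_T^C(0)\\
 =4^g\sum_{\{J,J^c\}}\mu_J(D)\,\p_{v_D(e_1)}\cdots\p_{v_D(e_{2g+2})}\log\t_J^D(0).
\end{multline*}
\end{cor}
\begin{proof}
By theorem \ref{dual} both sides are equal to
$$
 -\frac18\sum_{T,J}\mu_T(C)\mu_J(D)\prod_{i\in T,\,j\in J}(x_j-e_i)\prod_{i\in T^c,\,j\in J^c}(x_j-e_i).\qedhere
$$
\end{proof}

\section{The non-vanishing of the 2-point function}
We now return to arbitrary curves, and fix a holomorphic ansatz. We will see that the 2-point function can vanish only if $\Xi_0^{(g)}$ is divisible by $\t_0$, and we will rule this out for $g\ge5$ by pinching a handle. This degeneration was used for the explicit ans\"atze in \cite{GSM2,MV2}. Here we need the leading term for an arbitrary one.

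Let $C$ be a smooth marked curve of genus $g-1\ge2$, and let $a,b\in C$. Denote by $C_{ab}$ the stable curve obtained by identifying $a$ and $b$; for $a=b$ this is $C$ with a nodal rational tail. On nearby smooth curves we extend the homology basis of $C$, taking the vanishing cycle of the non-separating node as the last $A$-cycle. We write the period matrix as
$$
 \tau=\begin{pmatrix}\tau'&z\\ z^t&\tau_{gg}\end{pmatrix},\qquad r:=e^{\pi i\tau_{gg}}.
$$
Then $\tau'$, $z$, and $r^2$ are holomorphic on the deformation space of $C_{ab}$, and $r^2$ is a coordinate vanishing where the non-separating node persists. On this divisor $\tau'$ is the period matrix of $C$, and $z=a-b$; see \cite[Chapter III]{Fay}.

We use $r$ as a coordinate on the double cover of the deformation space. Since $\tau_{gg}\mapsto\tau_{gg}+2$ lies in $\Gamma(1,2)$, both $\Xi_0^{(g)}$ and $\t_0(\tau)$ are holomorphic on this cover. The theta series gives
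\begin{equation}\label{thetaexp}
 \t_0(\tau)=\t_0(\tau')+2r\,\t_0(\tau',a-b)+O(r^2).
\end{equation}

\begin{prop}\label{pinch}
If $\t_0(\tau')\neq0$, then
$$
 \Xi_0^{(g)}=32\,r\ \Xi_0^{(g-1)}(\tau')\,\frac{\t_0(\tau',a-b)}{\t_0(\tau')}+O(r^2).
$$
\end{prop}
\begin{proof}
Write $\Xi_0^{(g)}=\varphi_0+r\varphi_1+O(r^2)$, and let $m=[0;(0,\ldots,0,1)]$. The characteristics $0$ and $m$ are the two spin structures on nearby curves that extend the spin structure $\eta_0$ of $C$. They are exchanged by $r\mapsto-r$, and as a pair they are preserved when $a$ and $b$ move on $C$.

The ratio $R:=\Xi_0^{(g)}/\t_0(\tau)^{16}$ has weight zero, so it depends only on the spin curve. Its value $\varphi_0/\t_0(\tau')^{16}$ at $r=0$ is thus a single-valued holomorphic function on $C\times C$, and so it is constant. By factorization and (\ref{genus1}), for $a=b$ we have
\begin{equation}\label{diag}
 \varphi_0=0,\qquad\varphi_1=32\,\Xi_0^{(g-1)}(\tau').
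\end{equation}
Hence $\varphi_0=0$ identically.

The ratio $\t_m(\tau)^8/\t_0(\tau)^8$ depends only on the curve and the two spin structures. By (\ref{thetaexp}),
$$
 \lim_{r\to0}\frac{R}{1-\t_m(\tau)^8/\t_0(\tau)^8}=\frac{\varphi_1}{32\,\t_0(\tau')^{15}\,\t_0(\tau',a-b)}.
$$
This limit is unchanged under $r\mapsto-r$, so it is a single-valued meromorphic function on $C\times C$. For fixed $b$ its poles are bounded by the divisor of $a\mapsto\t_0(\tau',a-b)$, which lies in $|\eta_0(b)|$. Since $h^0(\eta_0)=0$, we have $h^0(\eta_0(b))=1$, and so the function is constant in $a$. Evaluating it at $a=b$ by (\ref{diag}) gives the result.
\end{proof}

The other ingredient is the exact order of vanishing of the ansatz in genus 4. By (\ref{Xi}), the ratio $\Xi_0^{(4)}/\t_0$ is a polynomial in theta constants.

\begin{prop}\label{order}
Let $\tau$ be the period matrix of a non-hyperelliptic curve of genus $4$ with $\t_0(\tau)=0$. Then $\Xi_0^{(4)}/\t_0$ does not vanish at $\tau$.
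\end{prop}
\begin{proof}
The curve has a unique $g^1_3$, so no other even theta constant vanishes at $\tau$. The terms of (\ref{Xi}) with $i\le3$ are divisible by $\t_0^2$. The value of $\Xi_0^{(4)}/\t_0$ is therefore
$$
 64\sum_VQ(V),\qquad Q(V):=\prod_{n\in V\setminus\{0\}}\t_n(\tau)\neq0,
$$
where $V$ runs over the maximal totally singular subspaces for the quadratic form $\e\cdot\de$. We will show that all $Q(V)$ are equal.

First we recall that $\Gamma(1,2)$, acting with weight 8, permutes the products $\prod_{n\in V}\t_n$ without introducing signs. This is the reason for the modularity of (\ref{Xi}), and it can be checked on the standard generators \cite[Chapter II]{Mu}. Apart from a common factor, these multiply theta constants by products of factors $i^{\pm l_1l_2}$ and $(-1)^{l_1l_2l_3}$, where the $l$'s are entries of the characteristic. In a 4-dimensional subspace the number of elements with $l_1=l_2=1$ is divisible by 4, and the number with $l_1=l_2=l_3=1$ is even. Thus these factors cancel.

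Next, with $\de$ running over $\F^3$, set
$$
 R_1:=\prod_\de\t_{[0000;\de0]},\qquad R_2:=\prod_\de\t_{[0001;\de0]},\qquad R_3:=\prod_\de\t_{[0000;\de1]}.
$$
The period matrices of curves of genus 4 satisfy Schottky's relation \cite{Ig}
$$
 R_1^2+R_2^2+R_3^2-2R_1R_2-2R_1R_3-2R_2R_3=0.
$$
At $\tau$ we have $R_1=0$, and hence $R_2=R_3$. The subspace $W=\{[0000;\de0]\}$ lies in exactly two maximal totally singular subspaces, and their values of $Q$ are $(R_1/\t_0)R_2$ and $(R_1/\t_0)R_3$. These values are thus equal.

The group $\Gamma(1,2)$ maps onto the orthogonal group of $\e\cdot\de$. By Witt's theorem it is transitive on 3-dimensional totally singular subspaces. Applying the previous paragraph at the translates of $\tau$, we get $Q(V)=Q(V')$ whenever $\dim V\cap V'=3$.

Finally, any $V$ and $V'$ are joined by a chain of such steps. Indeed, for $n\in V'\setminus V$ the subspace $(V\cap n^\perp)+\langle n\rangle$ meets $V$ in dimension 3, and has a larger intersection with $V'$ than $V$ does.
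\end{proof}

\begin{thm}\label{five}
For any holomorphic ansatz in genus $g\ge5$, the 2-point function $X_2$ has a pole along the theta-null divisor. In particular it does not vanish identically.
\end{thm}
\begin{proof}
Consider a marked curve with $h^0(\eta_0)=2$. The Hessian of $\t_0(z)$ at the origin is then non-zero. By (\ref{square}), near this curve and for general $a,b$,
\begin{equation}\label{unit}
 \t_0\,S_0(a,b)^2\ \text{ is holomorphic and non-zero.}
\end{equation}
By \cite{Te}, at a general point of any component of $\{\t_0=0\}\subset\T_g$ we have $h^0(\eta_0)=2$, and no other even theta constant vanishes. The terms of $X_2=-\sum\Xi_mS_m^2$ with $m\neq0$ are holomorphic there for $a\ne b$.

Suppose that $X_2$ has no pole along the theta-null divisor. Then (\ref{unit}) shows that $Y:=\Xi_0^{(g)}/\t_0$ is holomorphic at these general points, and hence on all of $\T_g$.

Now take any smooth marked curve $C$ of genus $g-1$, and any $a,b\in C$. On the double cover of the deformation space of $C_{ab}$, the function $Y$ is meromorphic, and it is holomorphic away from the boundary. Since $\t_0$ does not vanish identically on any boundary divisor of this space, $Y$ is holomorphic everywhere on it. By proposition \ref{pinch}, the coefficient of $r$ in $Y$ is 32 times
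\begin{equation}\label{coeff}
 \frac{\Xi_0^{(g-1)}(\tau')}{\t_0(\tau')}\cdot\frac{\t_0(\tau',a-b)}{\t_0(\tau')}.
\end{equation}
This expression is therefore holomorphic in $(C,a,b)$, including where $\t_0(\tau')=0$.

Setting $a=b$, we see that $\Xi_0^{(g-1)}/\t_0$ is holomorphic on $\T_{g-1}$. Repeating the argument, we may thus assume that $g=5$. Take $C$ as in proposition \ref{order}, so that $h^0(\eta_0)=2$ and the first factor in (\ref{coeff}) is invertible near $C$. Then the second factor, and with it $S_0(a,b)$ for $a\ne b$, is holomorphic near $C$. Since $\t_0(\tau')=0$ at $C$, this contradicts (\ref{unit}).
\end{proof}

We do not assert that a holomorphic ansatz exists for $g\ge6$; the theorem holds regardless. Combining our results with the earlier ones, we get the complete list of vanishing $N$-point functions.

\begin{cor}
For a holomorphic ansatz in genus $g$ and $N\ge2$, the function $X_N$ vanishes identically if and only if either $g\le2$ and $N\le3$, or $g=3$ and $N=2$.
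\end{cor}
\begin{proof}
For $g\le2$ this follows from theorem \ref{four}. For $N\ge3$ the residue of $X_N$ at $a_N=a_1$ is $X_{N-1}$, so $X_{N-1}\neq0$ implies $X_N\neq0$. In genus 3 we have $X_2=0$ by \cite{GSM} and $X_3\neq0$ by \cite{MV1}. Finally, $X_2\neq0$ in genus 4 by \cite{MV2}, and in higher genus by theorem \ref{five}.
\end{proof}

\section{Conclusion}
Two questions are suggested by these results.

\smallskip
First, it would be interesting to compute $X_N$ for $N\ge4$ on non-hyperelliptic curves of genus 3. Theorem \ref{dual} uses the fact that the hyperelliptic ansatz is itself a cyclic sum over the branch points, and we know of no such expression for plane quartics.

\smallskip
Second, for $g\ge3$ the sums $X_N$ need not be the complete chiral amplitudes. Additional contributions are discussed in \cite{MV1}, and a 2-point function defined by degeneration from genus $g+1$ is studied in \cite{MV2,DBSS}. Theorem \ref{five} concerns the function $X_2$ of \cite{GSM}. It shows that if a holomorphic ansatz is to satisfy the non-renormalization theorem in genus 5, then the additional contributions must have a pole along the theta-null divisor, cancelling that of $X_2$.

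\end{document}
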